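# A short proof that Voronoi cells converge under tame degeneration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amini and Nicolussi proved that when scalar products degenerate tamely to an inner product of higher rank, the Voronoi cells of an admissible set converge to the higher rank cells. They also determined the Gromov–Hausdorff limits of the associated flat tori. Both proofs rest on a finiteness lemma, proved by induction over the scales. We prove both theorems in full generality with no such lemma and no induction. After one linear change of variable, completing a square verifies all the Voronoi inequalities at once. The argument also gives a rate of convergence and describes the cells of weakly tame degenerations.

## 1. Introduction

**Previous work.** Theorems A and B below are the two convergence theorems of Amini and Nicolussi [AN]. I know of no proofs other than theirs. Statement numbers, and my description of their proofs, refer to the arXiv version.

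Their proof of Theorem A starts from an inductive lifting lemma (2.19), a polyhedral structure theorem for the limit cell (4.1), and a comparison of norms (5.8). Its core is the Finiteness Lemma (6.1): for large $t$, one fixed finite set of sites contains a nearest site for every point of a given compact set. The proof of that lemma, which the authors call "quite involved", chooses a radius for each scale in turn. Two inclusions (7.3, 7.4) and a covering criterion for convergence (11.3) complete the argument. The first inclusion is checked one vertex and one site at a time, in three cases. Theorem B is also deduced from the Finiteness Lemma.

For the continuity of Voronoi cells without degeneration, see Reem [Re] and Olariu [Ol]. For limits of polarized abelian varieties at the scale of their diameter, see Odaka [Od].

**What is new.** We never locate the nearest sites. We use two observations instead.

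1. Tameness says exactly that the Gram matrix, with each block row divided by its scale, tends to the identity. Using this matrix as a change of variable removes the cross terms from the linear side of every Voronoi inequality.
2. Each lower scale then contributes a term of the form $|s_k|^2-2y_k\cdot s_k$. This is at least $-|y_k|^2$, *however large the site $s$ is*. One estimate therefore handles all sites.

Theorem A is proved in Section 3 and Theorem B in Section 4. No result of [AN] is assumed. Section 5 gives by-products that are not in [AN]: a weaker hypothesis on the sites, the behaviour of the cells under weakly tame degeneration, a converse to Theorem A, and a rate of convergence.

The description of the limit cell, and the device of shrinking a cell towards its site, come from [AN]. Comparison with a diagonal form is familiar from reduction theory and appears, with an unspecified constant, in [AN, Proposition 5.8].

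## 2. Definitions and statements

Let $H$ be a finite-dimensional real vector space. Let $b=(b_1,\dots,b_r)\colon H\times H\to\mathbb R^r$ be symmetric and bilinear. Put
$$F^j=\{x: b_i(x,\cdot)=0\text{ for all }i<j\}\quad(1\le j\le r),\qquad F^{r+1}=0 .$$
A nonzero vector has *level* $j$ if it lies in $F^j\setminus F^{j+1}$. We assume that $b$ is an *inner product*, meaning that $b_j(x,x)>0$ whenever $x$ has level $j$. The "almost orthogonal" pieces of [AN] are
$$H_j=\{x\in F^j: b_k(x,F^k)=0\text{ for all }k>j\}.$$

**Lemma 1.** *We have $F^j=H_j\oplus\dots\oplus H_r$ for each $j$. Write $x=x_1+\dots+x_r$ with $x_j\in H_j$. Then $x\cdot y:=\sum_j b_j(x_j,y_j)$ is a scalar product on $H$, and*
$$b_j(x,s)=x\cdot s_j\qquad(x\in H,\ s\in F^j).\tag{1}$$

*Proof.* Define $\Phi\colon H\to\bigoplus_k(F^k/F^{k+1})^*$ by $\Phi(x)_k=b_k(x,\cdot)|_{F^k}$. If $x$ has level $j$, then $\Phi(x)_k=0$ for $k<j$ and $\Phi(x)_j\neq0$. So $\Phi$ is injective, hence bijective by dimension, and $H_j$ is the preimage of the $j$th summand. Counting dimensions gives the first claim.

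Nonzero vectors of $H_j$ have level $j$, so $x\cdot y$ is positive definite. Finally, $b_j(x,s)=b_j(x_j,s)=b_j(x_j,s_j)$, because $\Phi(x)_j=\Phi(x_j)_j$ and $s-s_j\in F^{j+1}$. ∎

Norms, operator norms, $\operatorname{dist}$ and the Hausdorff distance $d_{\mathrm H}$ refer to this scalar product.

**Degenerations.** Let $g_t$, $t>0$, be scalar products on $H$, and let $L_1,\dots,L_r$ be positive functions of $t$. Write $g_t(x,y)=Gx\cdot y$, and let $G_{ik}\colon H_k\to H_i$ be the blocks of the symmetric operator $G=G(t)$. We often suppress $t$, and all limits are taken as $t\to\infty$. Put $\rho=\max_{j<r}L_{j+1}/L_j$, with $\rho=0$ if $r=1$. The family is *tame* if
$$\rho\to0,\qquad G_{jj}/L_j\to I,\qquad G_{ik}=o(L_{\max(i,k)})\quad(i\ne k).$$
It is *weakly tame*, or $\omega$-tame, if this holds with $O$ in place of $o$. These are the definitions of [AN, §5.2], written in blocks.

**Cells.** A set $S\subset H$ is *admissible* if, for all $j$ and all $z\in H$, the set
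$$\{\eta_j:\ \eta\in S,\ \eta_i=z_i\text{ for all }i<j\}$$
has no accumulation point in $H_j$. Let $\preceq$ be the lexicographic order on $\mathbb R^r$. The Voronoi cells of $\gamma\in S$ are
$$V=\{x: b(x-\gamma,x-\gamma)\preceq b(x-\eta,x-\eta)\text{ for all }\eta\in S\},$$
$$V_t=\{x: g_t(x-\gamma,x-\gamma)\le g_t(x-\eta,x-\eta)\text{ for all }\eta\in S\}.$$

**Theorem A** ([AN, Theorems 1.6 and 7.1]). *Let $S$ be admissible, $\gamma\in S$, and $(g_t)$ tame. Then $V_t$ converges compactly to $\overline V$, that is, $\operatorname{dist}(\cdot,V_t)\to\operatorname{dist}(\cdot,\overline V)$ uniformly on compact sets. If $V$ is bounded, then $d_{\mathrm H}(V_t,\overline V)\to0$.*

**Tori.** Let $\Lambda$ be an admissible lattice of full rank, and let $d_t$ be the distance on $H/\Lambda$ induced by $g_t$. Put
$$\Lambda^j=\Lambda\cap F^j,\qquad \Gamma_j=\{\lambda_j:\lambda\in\Lambda^j\},\qquad \mathbb T^j=F^j/\Lambda^j\subset H/\Lambda .$$
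Give $\Theta_j=H_j/\Gamma_j$ the distance $d_{\Theta_j}$ induced by $b_j$. Under $H_j\cong F^j/F^{j+1}$, this is the $j$th graded torus of [AN].

**Theorem B** ([AN, Theorems 1.7 and 9.3]). *If $(g_t)$ is weakly tame, then for each $j$ the space $\mathbb T^j$, with the restriction of $d_t/\sqrt{L_j}$, converges to $\Theta_j$ in the Gromov–Hausdorff sense.*

## 3. Proof of Theorem A

### Step 1. Normalize the Gram matrix

Let $D$ act on $H_k$ as multiplication by $L_k$. Put
$$q(x)=Dx\cdot x=\sum_kL_k|x_k|^2,\qquad A=D^{-1}G,\qquad B=D^{-1/2}GD^{-1/2}.$$
For a weakly tame family, the diagonal blocks of $B$ tend to $I$, and the others are $G_{ik}/\sqrt{L_iL_k}=O(\sqrt\rho)$. So $\varepsilon:=\|B-I\|\to0$. Since $g_t(x,x)=BD^{1/2}x\cdot D^{1/2}x$, we have
$$(1-\varepsilon)\,q(x)\le g_t(x,x)\le(1+\varepsilon)\,q(x)\qquad(x\in H).\tag{2}$$
From now on $t$ is so large that $\varepsilon,\rho<1$. In particular, $L_k\le\rho L_j$ for $k>j$.

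The blocks of $A$ are $G_{ik}/L_i$, and $G$ is symmetric. Hence, given $\rho\to0$,
$$(g_t)\text{ is tame}\iff A\to I.\tag{3}$$

### Step 2. Identify the limit

Admissibility is invariant under translation, so assume $\gamma=0$. For $s\in S$ of level $j$, call $\hat s=s_j$ its *leading term*. Admissibility with $z=0$ gives $\delta>0$ such that
$$|\hat s|\ge\delta\qquad\text{for all }s\in S\setminus\{0\}.\tag{4}$$
Let $P$ be the ordinary Voronoi cell of $0$ with respect to the leading terms:
$$P=\{x:\ 2x\cdot\hat s\le|\hat s|^2\text{ for all }s\in S\setminus\{0\}\}.$$

The cell $V$ is defined by the inequalities $2b(x,s)\preceq b(s,s)$. If $s$ has level $j$, the first $j-1$ coordinates of both sides vanish. By (1), the $j$th coordinates are $2x\cdot\hat s$ and $|\hat s|^2$. Hence $\theta P\subset V\subset P$ for $0<\theta<1$, and therefore $\overline V=P$.

### Step 3. Change variable and complete the square

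The cell $V_t$ is defined by the inequalities $2Gx\cdot s\le g_t(s,s)$. Since $G=DA$ and $A$ is invertible,
$$U_t:=AV_t=\Big\{y:\ 2\sum_kL_k\,y_k\cdot s_k\le g_t(s,s)\ \text{ for all }s\in S\setminus\{0\}\Big\}.\tag{5}$$
We prove two statements, using only weak tameness and (4).

**(i)** *If $t_n\to\infty$, $y^{(n)}\in U_{t_n}$ and $y^{(n)}\to y$, then $y\in P$.*

Fix $s\in S$ of level $j$ and divide its inequality in (5) by $L_j$. The left side tends to $2y\cdot\hat s$. By (2), the right side tends to $|\hat s|^2$. This proves (i).

**(ii)** *Every $p\in P$ is the limit of points $y(t)\in U_t$.*

Put
$$\theta=1-\rho|p|^2/\delta^2,\qquad y=(1-\varepsilon)\,\theta\, p .$$
Then $y\to p$, and $0\le\theta\le1$ for large $t$. For such $t$ and any $s\in S$ of level $j$, (2) gives
$$g_t(s,s)-2\sum_kL_k\,y_k\cdot s_k\ \ge\ (1-\varepsilon)\sum_{k\ge j}L_k\big(|s_k|^2-2\theta\,p_k\cdot s_k\big).$$
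For $k=j$, the bracket is at least $(1-\theta)|\hat s|^2\ge\rho|p|^2$, by $p\in P$ and (4). For $k>j$, it equals $|s_k-\theta p_k|^2-\theta^2|p_k|^2$, which is at least $-|p_k|^2$. So the sum on the right is at least
$$\rho L_j\Big(|p|^2-\sum_{k>j}|p_k|^2\Big)\ge0 .$$
Thus $y\in U_t$, which proves (ii).

By (3), $A^{-1}\to I$. Hence (i) and (ii) also hold with $V_t$ in place of $U_t$.

### Step 4. Conclude

What remains is a standard fact about convergence of sets (cf. [RW, Chapter 4]), which we prove for completeness.

Fix $a\in H$. By (ii), $\limsup\operatorname{dist}(a,V_t)\le\operatorname{dist}(a,P)$. The points of $V_t$ nearest to $a$ stay bounded, because $0\in V_t$. Applying (i) to convergent subsequences gives $\liminf\operatorname{dist}(a,V_t)\ge\operatorname{dist}(a,P)$. So the distance functions converge pointwise. They are $1$-Lipschitz, so they converge uniformly on compact sets.

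Suppose now that $P$ lies in the ball $|x|\le R-1$. On the sphere $|x|=R$ we have $\operatorname{dist}(\cdot,P)\ge1$, so $V_t$ misses this sphere for large $t$. Being convex and containing $0$, it lies inside the sphere. Therefore
$$d_{\mathrm H}(V_t,P)\le\sup_{|a|\le R}\big|\operatorname{dist}(a,V_t)-\operatorname{dist}(a,P)\big|\to0.\qquad∎$$

## 4. Proof of Theorem B

By admissibility, $\Gamma_j\cong\Lambda^j/\Lambda^{j+1}$ is a discrete subgroup of $H_j$. The ranks of these groups add up to $\dim H$, so each has full rank. Hence $\Lambda^j$ has full rank in $F^j$. Choose $R$ such that, for every $j$, each point of $F^j$ is within $R$ of $\Lambda^j$. Take $\delta$ as in (4) for $S=\Lambda$, and take $t$ so large that $\rho R^2\le\delta^2$.

Let $\pi\colon\mathbb T^j\to\Theta_j$ be the surjection induced by $x\mapsto x_j$. Given $u,v\in\mathbb T^j$, represent $u-v$ by $x\in F^j$ and put
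$$m=d_{\Theta_j}(\pi u,\pi v)=\min_{\lambda\in\Lambda^j}|x_j-\lambda_j|\le R .$$
We claim that
$$L_jm^2\le\min_{\lambda\in\Lambda}q(x-\lambda)\le L_j(m^2+\rho R^2).\tag{6}$$

*Lower bound.* If $\lambda\in\Lambda^j$, the $j$th term of $q(x-\lambda)$ is at least $L_jm^2$. Otherwise $\lambda$ has level $i<j$, and the $i$th term is at least $L_i\delta^2\ge\rho L_iR^2\ge L_jm^2$.

*Upper bound.* Choose $\lambda\in\Lambda^j$ attaining $m$, and write $x-\lambda=(x_j-\lambda_j)+w$ with $w\in F^{j+1}$. Adding an element of $\Lambda^{j+1}$ to $\lambda$ leaves $\lambda_j$ unchanged, so we may assume $|w|\le R$. This proves (6).

By (2) and (6),
$$(1-\varepsilon)\,m^2\le d_t(u,v)^2/L_j\le(1+\varepsilon)(m^2+\rho R^2).$$
Since $m\le R$, the distortion
$$\sup_{u,v\in\mathbb T^j}\big|d_t(u,v)/\sqrt{L_j}-d_{\Theta_j}(\pi u,\pi v)\big|$$
tends to $0$. The Gromov–Hausdorff distance is at most half the distortion of any correspondence [BBI, Theorem 7.3.25]. Applying this to the graph of $\pi$ proves the theorem. ∎

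## 5. By-products

Nothing in this section is needed for Theorems A and B. We keep $\gamma=0$.

### Weaker hypotheses and a converse

Section 3 used admissibility only through (4), and (4) holds exactly when $0$ is an interior point of $V$. Indeed, (4) puts the ball of radius $\delta/2$ inside $P$, and $\frac12P\subset V$. Conversely, no leading term lies in $P$, and $V\subset P$.

**Theorem C.** *Let $S\ni0$ be any subset of $H$ such that $0$ is an interior point of $V$, and let $(g_t)$ be weakly tame.*

1. *The sets $AV_t$ converge compactly to $\overline V$, and in Hausdorff distance if $V$ is bounded. If $(g_t)$ is tame, so do the sets $V_t$.*
2. *If $V$ is bounded and $d_{\mathrm H}(V_t,\overline V)\to0$, then $(g_t)$ is tame.*

*Proof.* Part 1 is Section 3, since Step 4 applies to $U_t$ as well as to $V_t$.

For part 2, weak tameness makes $A$ bounded. Its diagonal blocks tend to $I$, and its blocks with $i<k$ tend to $0$. So every limit $N$ of $A$ along a sequence $t_n\to\infty$ is unipotent. From $V_t\to P$ and $AV_t\to P$ we get $NP=P$. As $P$ is a bounded neighbourhood of $0$, the powers $N^\ell$, $\ell\ge0$, are bounded. Their entries are polynomials in $\ell$, so $N=I$. Hence $A\to I$, and (3) applies. ∎

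### A rate of convergence

The symmetric operator $B-I$ is similar to $A-I$, and its norm equals its spectral radius. Thus
$$\varepsilon\le\|A-I\|.\tag{7}$$

**Theorem D.** *In Theorem A, if $V$ is bounded, then $d_{\mathrm H}(V_t,\overline V)=O(\|A-I\|+\rho)$.*

*Proof.* For large $t$, the sets $P$, $U_t$ and $V_t$ lie in a fixed ball $|x|\le R$. So $d_{\mathrm H}(U_t,V_t)\le R\|A-I\|$. The proof of (ii) puts every $p\in P$ within $O(\varepsilon+\rho)$ of $U_t$, uniformly in $p$.

Now let $y\in U_t$. If $|\hat s|\ge2R$, then $2y\cdot\hat s\le|\hat s|^2$ holds automatically. By admissibility there are only finitely many other leading terms. Fix one site $s$ for each. The division in (i) gives $2y\cdot\hat s\le|\hat s|^2+O(\varepsilon+\rho)$, uniformly in $y$. Hence $U_t\subset(1+O(\varepsilon+\rho))P$. Now use (7). ∎

### Pullbacks

The same normalization gives the remaining theorem of the introduction of [AN].

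**Proposition E** ([AN, Theorem 1.5]). *A symmetric bilinear form $b\colon H\times H\to\mathbb R^r$ is an inner product if and only if, whenever $\rho\to0$, the form $g_t=\sum_kL_kb_k$ is positive definite for large $t$. In that case $A=I+O(\rho)$, so $(g_t)$ is tame.*

*Proof.* Let $b$ be an inner product. For $x\in H$ and $s\in H_j$, (1) gives
$$Ax\cdot s=g_t(x,s)/L_j=x\cdot s+O(\rho)\,|x|\,|s| .$$
So $A=I+O(\rho)$. Inequalities (2) and (7) use only the symmetry of $G$, and they show that $g_t$ is eventually positive definite.

Conversely, let $x$ have level $j$ with $b_j(x,x)\le0$. As in [AN], we use widely separated scales, here $L_k=t^{-2^k}$. If $j=r$, then $g_t(x,x)\le0$. If $j<r$, choose $y$ with $b_j(x,y)=1$, so that $g_t(x,y)^2\sim L_j^2=L_{j+1}$. If $g_t$ were eventually positive definite, Cauchy–Schwarz would give
$$g_t(x,y)^2\le g_t(x,x)\,g_t(y,y)=O(L_{j+1}L_1)=o(L_{j+1}),$$
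a contradiction. ∎

For these families Theorem D gives the rate $O(\rho)$, and this is sharp. Take $b(x,y)=(x_1y_1,x_2y_2)$ on $\mathbb R^2$ and $(L_1,L_2)=(1,\rho)$. Let $S$ be the lattice generated by $(1,\frac12)$ and $(0,1)$. Then $\overline V=[-\frac12,\frac12]^2$. The point $(\frac12+\frac\rho8,0)$ lies in $V_t$, because $a(1+\rho/4)\le a^2+\rho(c+a/2)^2$ for all integers $a,c$ when $\rho\le1$. So $d_{\mathrm H}(V_t,\overline V)\ge\rho/8$.

## References

- [AN] O. Amini and N. Nicolussi, *Higher rank inner products, Voronoi tilings and metric degenerations of tori*, Ann. H. Lebesgue 8 (2025), 1109–1188; arXiv:2310.06523.
- [BBI] D. Burago, Yu. Burago and S. Ivanov, *A Course in Metric Geometry*, Graduate Studies in Mathematics 33, AMS, 2001.
- [Od] Y. Odaka, *Tropical geometric compactification of moduli, II: $A_g$ case and holomorphic limits*, arXiv:1705.05545.
- [Ol] E. F. Olariu, *A note on sequences of lattices*, arXiv:1906.07158.
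- [Re] D. Reem, *The geometric stability of Voronoi diagrams with respect to small changes of the sites*, arXiv:1103.4125.
- [RW] R. T. Rockafellar and R. J.-B. Wets, *Variational Analysis*, Grundlehren 317, Springer, 1998.
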